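# A short proof of Olshanski's theorem on the zw–characters of the infinite–dimensional unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001 Olshanski constructed a four–parameter family of spherical representations of $U(\infty)\times U(\infty)$ and computed their characters. We give a short self–contained proof of this result for the whole range of the parameters. The coherency relation and the normalization constant both come from one telescoping sum. The characters of the representations $T_{z,w}$ come from the translation invariance of the Vandermonde determinant. The only definite integral whose value is quoted is Cauchy's beta integral.

**Contents**

Introduction
1. Characters and coherent systems
2. The coherency relation
3. Admissible parameters
4. The representations $T_{z,w}$
5. The characters $\chi_{z,w}$
6. Conclusion

References

## Introduction

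### (a) Preface

The group $U(\infty)=\bigcup U(N)$ has no Haar measure, and so no regular representation. Olshanski [Ol1] found a replacement: a four–parameter family of representations with explicitly known characters. This is the main result of [Ol1] and the starting point of the harmonic analysis in [BO]. We prove it here in full, using none of the lemmas of [Ol1].

### (b) The weights

Let $\mathbb{GT}_N$ be the set of signatures $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$. Throughout,
$$
x_i=\lambda_i-i,\qquad \Delta(x)=\prod_{i<j}(x_i-x_j),\qquad \operatorname{Dim}_N\lambda=\frac{\Delta(x)}{\Gamma(1)\cdots\Gamma(N)} .
$$
For complex $z,z',w,w'$ put $\sigma=z+z'+w+w'$ and
$$
W_N(x)=\frac1{\Gamma(z-x)\Gamma(z'-x)\Gamma(w+N+1+x)\Gamma(w'+N+1+x)},
$$
$$
P'_N(\lambda)=(\operatorname{Dim}_N\lambda)^2\prod_{i=1}^NW_N(x_i),
$$
$$
s_N=\frac{\Gamma(\sigma+N)}{\Gamma(N)\,\Gamma(z+w+N)\Gamma(z+w'+N)\Gamma(z'+w+N)\Gamma(z'+w'+N)},\qquad S_N=s_1\cdots s_N .
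$$

### (c) The result

The theorem has three parts.

**A.** If $\Re\sigma>-1$, the weights $P'_N(\lambda)$ sum to $S_N$. The normalized weights $P_N=P'_N/S_N$, when defined, satisfy the coherency relation (Theorem 2.1).

**B.** The weights are nonnegative and nontrivial exactly on an explicit set of admissible quadruples. Each such quadruple gives a character of $U(\infty)$ and a spherical representation (Theorem 3.2 and Corollary 3.3).

**C.** For all $z,w\in\mathbb C$ there is an inductive limit $T_{z,w}$ of the biregular representations of the groups $U(N)$. If $\Re(z+w)>-\frac12$, it has a distinguished vector, whose character is given by the weights $P_N$ with $z'=\bar z$, $w'=\bar w$ (Definition 4.2 and Theorem 5.1).

In [Ol1] these are Propositions 7.5 and 7.7, Proposition 7.10 with Corollary 7.8, and Definition 3.15 with Theorem 6.3.

### (d) The method

The original proof starts with C. It finds the norm of the distinguished vector from a beta–type integral over the disk, and its Fourier coefficients from a determinant lemma in [Kra]. Part A then follows by analytic continuation of $N$–fold series, and part B by examining four cases.

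We prove A first, directly for complex parameters. The key observation is that the difference of $x^{r-1}W_{N-1}(x)$ is $W_N(x)$ times a polynomial of degree $r$. Hence the sum over interlacing signatures telescopes, and the leading coefficients of these polynomials produce the constant.

Once A is known, C requires no norm computation, because proportional probability measures coincide. The Fourier coefficients follow from $\Delta(u)=\Delta(1+u)$. In B, one family of test signatures covers all cases. The only determinant that has to be evaluated is Vandermonde's, and analytic continuation is used only for Dougall's one–dimensional sum.

### (e) Earlier work

The closest argument is Gorin and Olshanski's proof of a $q$–analogue of the coherency relation [GO, Lemma 4.9 and Theorem 4.7]. They also turn the interlacing sum into one determinant and reduce its order by one, and that idea should be credited to them. They use the backward shift relation for big $q$–Jacobi polynomials and work up to a scalar factor. Our Lemma 2.4 shows that orthogonal polynomials are unnecessary: monomials and a degree count suffice, and they also give the scalar.

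Further proofs of A, and an extension with a Jack parameter, are in [Ol2]. I know that paper only from its abstract and the accounts in [GO] and [Ol3], so I claim no priority over it for any individual step.

Other computations of the Fourier coefficients in Lemma 5.2 appear in [Ner2] and [KLZF]. For $w=0$, the column operation behind our proof occurs in [AAW, §2]. The construction in §4 is Olshanski's, building on [Pi], [KOV] and [Ner1]; only its verification is shortened. The use of ratios of neighboring weights in §3 also comes from [Ol1]. The derivation of Dougall's formula from Parseval's identity is classical.

## 1. Characters and coherent systems

Set $G(N)=U(N)\times U(N)$ and $G=\bigcup G(N)$, and let $K$ be the diagonal subgroup of $G$. Let $\mu_N$ be the Haar probability measure on $U(N)$. The biregular representation of $G(N)$ acts in $H_N=L^2(U(N),\mu_N)$ by
$$
(\operatorname{Reg}_N(U_1,U_2)f)(U)=f(U_2^{-1}UU_1).
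$$

We use the following textbook facts (see [Zh]).

- The irreducible characters of $U(N)$ are $\chi^\lambda=\det[u_j^{\,x_i+N}]/\Delta(u)$, where $\lambda\in\mathbb{GT}_N$ and $u_1,\dots,u_N$ are the eigenvalues. They form an orthonormal basis of the central functions in $H_N$, and $\chi^\lambda(1)=\operatorname{Dim}_N\lambda$.

- Under $\mu_N$, the eigenvalues have density $|\Delta(u)|^2/N!$ with respect to the Haar probability measure $du$ on the torus.

- The branching rule reads $\chi^\lambda|_{U(N-1)}=\sum_{\nu\prec\lambda}\chi^\nu$, where $\nu\prec\lambda$ means $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i<N$.

- By Schur orthogonality, a central function $f=\sum c(\lambda)\chi^\lambda\in H_N$ satisfies
$$
(\operatorname{Reg}_N(U_1,U_2)f,f)=\sum_\lambda|c(\lambda)|^2\,\frac{\chi^\lambda(U_1U_2^{-1})}{\operatorname{Dim}_N\lambda}. \tag{1.1}
$$

We also need two elementary formulas. If $q_r(x)=a_rx^r+(\text{lower terms})$ for $r=0,\dots,N-1$, then column operations give
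$$
\det[q_{N-j}(x_i)]_{i,j=1}^N=a_0\cdots a_{N-1}\,\Delta(x). \tag{1.2}
$$
Next, put $F_{z,w}(u)=(1+u)^z(1+\bar u)^w$ for $|u|=1$, $u\ne-1$, with principal branches. Cauchy's beta integral [Er, 1.5 (30)] states that, for $\Re(z+w)>-1$ and $n\in\mathbb Z$,
$$
b(z,w;n):=\int_{|u|=1}F_{z,w}(u)\,u^{-n}\,du=\frac{\Gamma(z+w+1)}{\Gamma(z+1-n)\Gamma(w+1+n)} . \tag{1.3}
$$
Note that $F_{z,w}$ is square integrable when $\Re(z+w)>-\frac12$.

**Definition 1.1.** A *character* of $U(\infty)$ is a central positive definite function, continuous on each $U(N)$ and equal to $1$ at the identity. A *spherical representation* is a unitary representation $T$ of $G$ with a cyclic $K$–invariant unit vector $\xi$. Its character is $U\mapsto(T(U,1)\xi,\xi)$. A *coherent system* is a sequence of probability measures $P_N$ on $\mathbb{GT}_N$ satisfying the *coherency relation*
$$
\sum_{\lambda:\,\lambda\succ\nu}\frac{\operatorname{Dim}_{N-1}\nu}{\operatorname{Dim}_N\lambda}\,P_N(\lambda)=P_{N-1}(\nu),\qquad N\ge2,\quad \nu\in\mathbb{GT}_{N-1}. \tag{1.4}
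$$

**Proposition 1.2.** *For every coherent system there is a spherical representation whose character $\chi$ satisfies*
$$
\chi|_{U(N)}=\sum_{\lambda\in\mathbb{GT}_N}P_N(\lambda)\frac{\chi^\lambda}{\operatorname{Dim}_N\lambda},\qquad N=1,2,\dots. \tag{1.5}
$$

*Proof.* The series converge uniformly. By (1.4) and the branching rule they agree under restriction, so they define a function $\chi$ on $U(\infty)$. Formula (1.1) with $c=\sqrt{P_N}$ shows that $\chi(U_1U_2^{-1})$ is positive definite on each $G(N)$. It equals $1$ on $K$, so the Gelfand–Naimark–Segal construction gives the required representation. ∎

## 2. The coherency relation

**Theorem 2.1.** *In the half–space $\Re\sigma>-1$ we have*
$$
\sum_{\lambda\in\mathbb{GT}_N}P'_N(\lambda)=S_N , \tag{2.1}
$$
*with absolute and locally uniform convergence. Moreover, for $N\ge2$ and $\nu\in\mathbb{GT}_{N-1}$,*
$$
\sum_{\lambda:\,\lambda\succ\nu}\frac{\operatorname{Dim}_{N-1}\nu}{\operatorname{Dim}_N\lambda}\,P'_N(\lambda)=s_N\,P'_{N-1}(\nu). \tag{2.2}
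$$
*In particular, if no $S_N$ vanishes, then the weights $P_N=P'_N/S_N$ satisfy (1.4).*

The proof takes three lemmas. The first two are classical one–variable facts.

**Lemma 2.2.** *For $x\in\mathbb Z$ we have $W_N(x)=O\big((1+|x|)^{-\Re\sigma-2N}\big)$, locally uniformly in the parameters.*

*Proof.* For large positive $x$, the reflection formula gives
$$
W_N(x)=\frac{\sin\pi z\,\sin\pi z'}{\pi^2}\,\frac{\Gamma(x+1-z)\Gamma(x+1-z')}{\Gamma(x+w+N+1)\Gamma(x+w'+N+1)} .
$$
Now use $\Gamma(x+a)/\Gamma(x+b)\sim x^{a-b}$, which holds locally uniformly in $a,b$. For negative $x$, note that the substitution $x\mapsto-x-N-1$ interchanges $(z,z')$ and $(w,w')$. ∎

**Lemma 2.3** (Dougall [Dou])**.** *If $\Re\sigma>-1$, then $\sum_{x\in\mathbb Z}W_1(x)=s_1$.*

*Proof.* Both sides are holomorphic in the half–space, the left side by Lemma 2.2. So we may assume $\Re(z+w)>-\frac12$ and $\Re(z'+w')>-\frac12$. Parseval's identity gives
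$$
\sum_{n\in\mathbb Z} b(z,w;n)\,b(z',w';n)=\int F_{z,w}(u)F_{z',w'}(\bar u)\,du=b(z+w',w+z';0).
$$
Insert (1.3), put $n=x+1$, and divide by $\Gamma(z+w+1)\Gamma(z'+w'+1)$. ∎

**Lemma 2.4.** *Let $N\ge2$ and $\Re\sigma>-N$, and let $y_1>\dots>y_{N-1}$ be integers. Then*
$$
\sum_{x_1\ge y_1>x_2\ge\dots\ge y_{N-1}>x_N}\Delta(x)\prod_{i=1}^NW_N(x_i)=\Gamma(N)\,s_N\,\Delta(y)\prod_{i=1}^{N-1}W_{N-1}(y_i). \tag{2.3}
$$

*Proof.* The functional equation of $\Gamma$ gives
$$
W_{N-1}(x)=(x+w+N)(x+w'+N)\,W_N(x),
$$
$$
W_{N-1}(x+1)=(x+1-z)(x+1-z')\,W_N(x).
$$
Hence, for $r=1,\dots,N-1$,
$$
x^{r-1}W_{N-1}(x)-(x+1)^{r-1}W_{N-1}(x+1)=q_r(x)W_N(x),
$$
where
$$
\begin{aligned}
q_r(x)&=x^{r-1}(x+w+N)(x+w'+N)-(x+1)^{r-1}(x+1-z)(x+1-z')\\
&=(\sigma+2N-1-r)\,x^r+(\text{lower terms}).
\end{aligned}
$$
By Lemma 2.2, $x^{r-1}W_{N-1}(x)\to0$ as $x\to\pm\infty$, and $W_N$ times any polynomial of degree less than $N$ is absolutely summable. Telescoping therefore gives
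$$
\sum_{x\ge y}q_r(x)W_N(x)=y^{r-1}W_{N-1}(y),\qquad \sum_{x\in\mathbb Z}q_r(x)W_N(x)=0 . \tag{2.4}
$$

Put $q_0=1$. By (1.2), $\det[q_{N-j}(x_i)]=\kappa\,\Delta(x)$, where
$$
\kappa=\prod_{r=1}^{N-1}(\sigma+2N-1-r)=\frac{\Gamma(\sigma+2N-1)}{\Gamma(\sigma+N)}\ne0 .
$$
In (2.3) the variables $x_i$ run independently over the intervals $[y_i,y_{i-1})$, with $y_0=+\infty$ and $y_N=-\infty$. So $\kappa$ times the left side of (2.3) equals
$$
\det\Big[\sum_{y_i\le x<y_{i-1}}q_{N-j}(x)W_N(x)\Big]_{i,j=1}^N=\det\Big[\sum_{x\ge y_i}q_{N-j}(x)W_N(x)\Big]_{i,j=1}^N .
$$
Here we added to each row all the rows above it.

By (2.4), the last row is $(0,\dots,0,\sum_{\mathbb Z}W_N)$, and the entries with $i,j<N$ are $y_i^{N-1-j}W_{N-1}(y_i)$. The determinant is thus
$$
\Big(\sum_{\mathbb Z}W_N\Big)\,\Delta(y)\prod_{i=1}^{N-1}W_{N-1}(y_i).
$$
Finally, Lemma 2.3 with $w+N-1,\ w'+N-1$ in place of $w,w'$ gives $\sum_{\mathbb Z}W_N=\kappa\,\Gamma(N)s_N$. ∎

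*Proof of Theorem 2.1.* Since $|\Delta(x)|\le\prod(1+|x_i|)^{N-1}$, Lemma 2.2 bounds $|P'_N(\lambda)|$ by $\mathrm{const}\cdot\prod(1+|x_i|)^{-\Re\sigma-2}$. This proves the convergence claim.

With $y_i=\nu_i-i$, the condition $\nu\prec\lambda$ becomes $x_i\ge y_i>x_{i+1}$. So (2.2) is (2.3) multiplied by $\operatorname{Dim}_{N-1}\nu/(\Gamma(1)\cdots\Gamma(N))$.

Now sum (2.2) over $\nu$ and use $\sum_{\nu\prec\lambda}\operatorname{Dim}_{N-1}\nu=\operatorname{Dim}_N\lambda$. This gives $\sum P'_N=s_N\sum P'_{N-1}$, and (2.1) follows by induction from Lemma 2.3. ∎

## 3. Admissible parameters

**Definition 3.1.** A quadruple $(z,z',w,w')$ with $\Re\sigma>-1$ is *admissible* if, for each $N$, all the weights $P'_N(\lambda)$ are nonnegative and at least two of them are positive.

Let $\mathcal Z$ be the set of pairs $(z,z')$ of the following three kinds:

- *principal:* $z'=\bar z\notin\mathbb R$;
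- *complementary:* $z,z'\in(m,m+1)$ for some $m\in\mathbb Z$;
- *degenerate:* one of $z,z'$ is an integer $m$, and the other is real and greater than $m-1$.

For an arbitrary quadruple, let $k$ be the least integer among $z,z'$, with $k=+\infty$ if neither is an integer. Define $l$ in the same way from $w,w'$.

**Theorem 3.2.** *A quadruple with $\Re\sigma>-1$ is admissible if and only if $(z,z')\in\mathcal Z$, $(w,w')\in\mathcal Z$ and $k+l\ge1$.*

*Proof.* Put $\gamma_{z,z'}(x)=1/(\Gamma(z-x)\Gamma(z'-x))$, so that
$$
W_N(x)=\gamma_{z,z'}(x)\,\gamma_{w,w'}(-x-N-1).
$$
For $x\in\mathbb Z$ we have $\gamma_{z,z'}(x)\ne0$ exactly when $x<k$. Therefore
$$
P'_N(\lambda)\ne0\iff k\ge\lambda_1\ \text{ and }\ \lambda_N\ge-l . \tag{3.1}
$$
Thus at least two weights are nonzero exactly when $k+l\ge1$.

If $(z,z')\in\mathcal Z$ and $x<k$, then $\Gamma(z-x)$ and $\Gamma(z'-x)$ are either complex conjugate or real of the same sign. So $\gamma_{z,z'}\ge0$ on $\mathbb Z$, and the same holds for $w,w'$. This proves sufficiency.

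Conversely, let the quadruple be admissible, so that $k+l\ge1$. Fix an integer $x<k$. Choose an integer $m$ with $\max(x,-l)<m\le k$, and put $i=m-x$. For $N\ge i$ consider the signatures
$$
\lambda=(\underbrace{m,\dots,m}_{i},m-1,\dots,m-1),\qquad \lambda^-=(\underbrace{m,\dots,m}_{i-1},m-1,\dots,m-1).
$$
Both have positive weight by (3.1). They differ only in the $i$th coordinate, and $\lambda_i-i=x$. Taking the ratio of their weights, we get
$$
0<\frac{W_N(x)}{W_N(x-1)}=\frac{(z-x)(z'-x)}{(w+N+x)(w'+N+x)} .
$$
Multiply by $N^2$ and let $N\to\infty$. Since $(z-x)(z'-x)\ne0$ for $x<k$, we conclude that
$$
(z-x)(z'-x)>0\qquad\text{for all integers }x<k .
$$

This quadratic polynomial in $x$ therefore has real coefficients, so the pair $(z,z')$ is principal or real. If it is real and $k=\infty$, no integer lies between $z$ and $z'$, and the pair is complementary. If $k<\infty$, the inequality at $x=k-1$ shows that it is degenerate.

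The substitution $\lambda\mapsto(-\lambda_N,\dots,-\lambda_1)$ interchanges $(z,z')$ and $(w,w')$ in $P'_N$. Hence $(w,w')\in\mathcal Z$ as well. ∎

**Corollary 3.3.** *For every admissible quadruple, the measures $P_N=P'_N/S_N$ form a coherent system. They define, by (1.5), the character $\chi_{z,z',w,w'}$ of a spherical representation of $G$.*

*Proof.* By (2.1), $S_N>0$. Apply Theorem 2.1 and Proposition 1.2. ∎

## 4. The representations $T_{z,w}$

Fix $z,w\in\mathbb C$. Let $U(N)'$ be the set of unitary matrices without the eigenvalue $-1$. It is connected and has full measure. On it define the central function
$$
f_N(U)=\prod_{i=1}^NF_{z,w}(u_i).
$$
For $N\ge2$, write $U\in U(N)$ in block form with respect to $N=(N-1)+1$. When $D\ne-1$, which is the case on $U(N)'$, set
$$
U=\begin{bmatrix}A&B\\C&D\end{bmatrix},\qquad p(U)=A-B(1+D)^{-1}C,\qquad v(D)=(1+D)^z(1+\bar D)^w .
$$

**Lemma 4.1.**

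(i) *The matrix $p(U)$ is unitary. If $U_1,U_2\in U(N-1)$, then replacing $U$ by $U_2^{-1}UU_1$ replaces $p(U)$ by $U_2^{-1}p(U)U_1$ and leaves $D$ unchanged.*

(ii) *Under $\mu_N$, the variables $p(U)$ and $D$ are independent, and $p(U)$ has law $\mu_{N-1}$.*

(iii) *The function $U\mapsto v(D)$ lies in $H_N$ if $N+2\Re(z+w)>0$.*

(iv) *On $U(N)'$ we have $f_N(U)=f_{N-1}(p(U))\,v(D)$.*

*Proof.* (i) For $a\in\mathbb C^{N-1}$ put $t=-(1+D)^{-1}Ca$. Then $U$ sends $(a,t)$ to $(p(U)a,-t)$, so $\|p(U)a\|=\|a\|$. The second claim is immediate from the definition.

(ii) By (i), the joint law of $(p(U),D)$ is invariant under translations of the first component. So it is the product of $\mu_{N-1}$ and the law of $D$.

(iii) The entry $D$ is a coordinate of a uniform unit vector in $\mathbb C^N$. Its density on the unit disk is therefore $\mathrm{const}\cdot(1-|D|^2)^{N-2}$. Since $1-|D|^2\le2|1+D|$, the product of $|v|^2$ and this density is $O(|1+D|^{2\Re(z+w)+N-2})$. This is integrable when the exponent exceeds $-2$.

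(iv) Let $L(U)=\sum\log(1+u_i)$, with principal branches. This function is continuous on $U(N)'$, and $f_N=\exp(zL+w\bar L)$. The Schur complement formula gives
$$
\det(1+U)=\det(1+p(U))\,(1+D).
$$
Hence $p(U)\in U(N-1)'$, and the continuous function $L(U)-L(p(U))-\log(1+D)$ takes values in $2\pi i\mathbb Z$. It vanishes at $U=1$, so it vanishes on the whole connected set $U(N)'$. ∎

**Definition 4.2.** For $N\ge2$ with $N+2\Re(z+w)>0$, define
$$
J_N:H_{N-1}\to H_N,\qquad (J_N\varphi)(U)=\varphi(p(U))\,\frac{v(D)}{\|v\|}.
$$
By Lemma 4.1 (i)–(iii), $J_N$ is an isometry commuting with $G(N-1)$. The unitary representation $T_{z,w}$ of $G$ is the inductive limit of the $\operatorname{Reg}_N$ along these isometries.

Suppose $\Re(z+w)>-\frac12$. Then $f_N\in H_N$ for all $N$, because the eigenvalue density is bounded. By Lemma 4.1 (iv), the isometry $J_N$ sends $f_{N-1}$ to a positive multiple of $f_N$. So the unit vectors $f_N/\|f_N\|$ represent a single vector $\xi_{z,w}$ of the limit space. It is $K$–invariant because each $f_N$ is central. We set
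$$
\chi_{z,w}(U)=(T_{z,w}(U,1)\xi_{z,w},\xi_{z,w}).
$$

**Remark 4.3.** For all $z,w$, the representation $T_{z,w}$ is also admissible in the sense of [Ol1, Definition 2.2]. That is, the vectors fixed by some subgroup $K_M\subset K$ are dense, where $K_M$ is the stabilizer of the first $M$ basis vectors.

Indeed, for large $M$ the image of $\varphi\in H_M$ in $H_N$ is proportional to $(\varphi/f_M)(U^{(M)})\,f_N(U)$, where $U^{(M)}=p^{N-M}(U)$. By the block inversion formula, $(1+U^{(M)})^{-1}$ is the upper left $M\times M$ corner of $(1+U)^{-1}$. This corner and $f_N(U)$ are unchanged by conjugations from $K_M\cap G(N)$. Hence $K_M$ fixes every vector of $H_M$.

## 5. The characters $\chi_{z,w}$

**Theorem 5.1.** *Let $\Re(z+w)>-\frac12$. Then $\chi_{z,w}$ is given by (1.5) with $P_N=P'_N/S_N$, taken at $z'=\bar z$, $w'=\bar w$.*

The proof rests on one computation.

**Lemma 5.2.** *For $\Re(z+w)>-\frac12$, the coefficients $c(\lambda)=(f_N,\chi^\lambda)$ are*
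$$
c(\lambda)=\Delta(x)\prod_{i=1}^N\frac{\Gamma(z+w+i)}{\Gamma(z-x_i)\Gamma(w+N+1+x_i)} .
$$

*Proof.* By Weyl's formulas and the antisymmetry of $\Delta$,
$$
c(\lambda)=\frac1{N!}\int\Delta(u)\,\overline{\det[u_j^{\,x_i+N}]}\,\prod_iF_{z,w}(u_i)\,du=\int\Delta(u)\prod_iF_{z,w}(u_i)\,u_i^{-x_i-N}\,du .
$$
Write $\Delta(u)=\det[(1+u_i)^{N-j}]$ and integrate row by row. Each factor $1+u_i$ raises $z$ by one, so
$$
c(\lambda)=\det\big[b(z+N-j,\,w;\,x_i+N)\big]_{i,j=1}^N .
$$
By (1.3), the $(i,j)$ entry equals
$$
\frac{\Gamma(z+w+N+1-j)}{\Gamma(z-x_i)\Gamma(w+N+1+x_i)}\cdot\prod_{r=1}^{j-1}(z-r-x_i).
$$
Take the gamma factors out of the rows and columns. What remains in column $j$ is a monic polynomial of degree $j-1$ in $-x_i$. Its determinant is therefore $\det[(-x_i)^{j-1}]=\Delta(x)$. ∎

*Proof of Theorem 5.1.* By (1.1), the coefficients of $\chi_{z,w}|_{U(N)}$ in (1.5) are $|c(\lambda)|^2/\|f_N\|^2$, and they sum to $1$. By Lemma 5.2 they equal $P'_N(\lambda)$, taken at $z'=\bar z$, $w'=\bar w$, times a positive factor independent of $\lambda$. Since $\sigma=2\Re(z+w)>-1$, formula (2.1) shows that this factor is $1/S_N$. ∎

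**Corollary 5.3.** *If $\Re(z+w)>-\frac12$ and $z,w\notin\mathbb Z$, then $\xi_{z,w}$ is cyclic. Thus $T_{z,w}$ is the spherical representation with character $\chi_{z,\bar z,w,\bar w}$.*

*Proof.* By the Peter–Weyl theorem, $\operatorname{Reg}_N$ is a multiplicity free sum of irreducible components, the component indexed by $\lambda$ containing $\chi^\lambda$. No $c(\lambda)$ vanishes, so $f_N$ is cyclic in $H_N$ for every $N$. ∎

## 6. Conclusion

Parts A, B and C are now proved. We have not revisited the second realization of $T_{z,w}$ in [Ol1, §4] or the auxiliary theorems on spectral measures in [Ol1, §§8–10]. Neither is needed for the result above.

Lemma 2.4 gives slightly more than was required. Relation (2.2) holds whenever $\Re\sigma>-N$, even if the series (2.1) diverges. For $z'=\bar z$, $w'=\bar w$ this is the range $N+2\Re(z+w)>0$ in which $J_N$ was defined. So the coherency relation persists at all sufficiently high levels when $\Re(z+w)\le-\frac12$, where the distinguished vector no longer exists.
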